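\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Slice and strongly doubly slice Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the strongly doubly slice Montesinos links with at least two components. They are exactly the Montesinos boundary links, and their tangles alternate between one rational tangle and its mirror image. This answers a question of McCoy and McDonald and proves a conjecture of McDonald. We also show that a Montesinos link with at least two components is ribbon if and only if its Milnor invariants vanish, so that the slice-ribbon conjecture holds for these links. When all the tangles have odd numerator, this also determines which of them are weakly doubly slice. The obstructions come from homomorphisms to free groups and free pro-2 groups.
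\end{abstract}

\maketitle

\section{Introduction}
A link in $S^3$ is {\em strongly doubly slice} if it is the equatorial cross-section of an unlink of 2-spheres in $S^4$, with one sphere for each component. It is {\em weakly doubly slice} if it is the cross-section of a single unknotted sphere.\footnote{Embeddings are smooth unless we say otherwise. The word ``topologically'' refers to locally flat embeddings.} McCoy and McDonald \cite{MM} studied these properties for the 2-component Montesinos links
\begin{equation}\label{eq:MM}
\M\left(0;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k},-\frac{p_k}{q_k},\dots,-\frac{p_1}{q_1}\right),\qquad \left|\frac{p_i}{q_i}\right|\geq 2 .
\end{equation}
They proved that these links are weakly doubly slice, but are not strongly doubly slice if there are $i,j$ with $\gcd(p_i,p_j)>1$ and $p_i/q_i\neq\pm p_j/q_j$. Our main result decides strong double sliceness for every Montesinos link that is not a knot.

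We use the notation of \cite{MM} and absorb the integer parameter into the tangles. So a Montesinos link is written
\[
L=\M\left(0;\frac{p_1}{q_1},\dots,\frac{p_n}{q_n}\right),\qquad n\geq1,\quad p_i\geq 2,\quad \gcd(p_i,q_i)=1,
\]
and $s_i=q_i/p_i$ is the {\em slope} of the $i$th tangle. Changing the slopes by integers with sum zero does not change $L$. We regard two lists of parameters related in this way as the same.

\begin{thm}\label{thm:strong}
Let $L$ be a Montesinos link with at least two components. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is strongly doubly slice;
\item $L$ is topologically strongly doubly slice;
\item $L$ is a boundary link; and
\item the parameters of $L$ take the form
\begin{equation}\label{eq:folded}
L=\M\left(0;\frac pq,-\frac pq,\dots,\frac pq,-\frac pq\right),
\end{equation}
where either $p$ is odd or there are just two tangles.
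\end{enumerate}
\end{thm}

In particular, the link \eqref{eq:MM} is strongly doubly slice if and only if $p_{i+1}/q_{i+1}=-p_i/q_i$ for all $i<k$.

\begin{exam}
The links $\M(0;3,5,-5,-3)$ and $\M(0;3,3,-3,-3)$ are not obstructed in \cite{MM}, but neither is strongly doubly slice. The second is a mutant of the strongly doubly slice link $\M(0;3,-3,3,-3)$, so no argument with the double branched cover alone could show this.
\end{exam}

Theorem~\ref{thm:strong} answers \cite[Question~2]{MM}, which asks about the unobstructed links \eqref{eq:MM} and their mutants. It also proves McDonald's conjecture on strongly doubly slice odd pretzel links \cite[Conjecture~7]{McD}. Strongly doubly slice links are always boundary links \cite{CO}. Using this, Jung, Kang and Kim obstructed $P(2a+1,2b,-2b,-2a-1)$ for $a,b\geq 1$ with $b$ not a multiple of $2(2a+1)$. They asked whether a weakly doubly slice pretzel link can be a boundary link without being strongly doubly slice \cite[Theorem~2.1 and Question~1]{JKK}. For non-zero twist parameters, Theorem~\ref{thm:strong} shows that it cannot. The construction of the double slicings in (iv) is due to \cite{MM}; the obstruction is new.

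\subsection{Slice links and weak double slicing}
A weakly doubly slice 2-component link is slice \cite[Remark~3.2]{MM}. This leads us to classify the slice Montesinos links as well.

\begin{defn}
The link $L$ is {\em cancelling} if $\sum s_i=0$ and the list $(s_1,\dots,s_n)$ can be emptied by repeatedly deleting two adjacent terms whose sum is an integer.
\end{defn}

\begin{thm}\label{thm:slice}
Let $L$ be a Montesinos link with at least two components. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is ribbon;
\item $L$ is slice;
\item $L$ is topologically slice;
\item all Milnor invariants of $L$ vanish; and
\item $L$ has exactly two components and is cancelling.
\end{enumerate}
\end{thm}

Aceto \cite{Ace} used Donaldson's theorem to show that the tangles of a smoothly slice 2-component Montesinos link can be paired off with their mirror images. That argument does not see the order of the tangles. Aceto, Kim, Park and Ray \cite{AKPR} determined the order for pretzel links with four strands, by applying Donaldson's theorem to triple branched covers. Theorem~\ref{thm:slice} allows any number of arbitrary rational tangles, and its proof uses no gauge theory. Milnor invariants were used earlier by Cha \cite{Cha} to distinguish other mutant links in concordance.

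\begin{thm}\label{thm:weak}
Let $L$ be a 2-component Montesinos link. If $L$ is topologically weakly doubly slice, then it is cancelling. If $L$ is cancelling and every $p_i$ is odd, then $L$ is weakly doubly slice.
\end{thm}

We do not know whether the converse in Theorem~\ref{thm:weak} always holds when some $p_i$ is even; see Section~\ref{sec:questions}.

\subsection{Double slicing with several colours}
Following \cite[Definition~1.4]{MM}, a link with $r$ colours and a quasi-orientation is {\em doubly slice} if it is the cross-section of an unlink of $r$ spheres which induces these colours and this quasi-orientation. Theorem~\ref{thm:strong} is deduced from the following result, which covers every $r\geq2$.

\begin{thm}\label{thm:colour}
A quasi-oriented Montesinos link $L$ with $r\geq 2$ colours is doubly slice, smoothly or topologically, if and only if $r=2$, the parameters take the form \eqref{eq:folded} for some $p\geq2$, and the colours and orientations are invariant under the rotation that moves each tangle two places along.
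\end{thm}

\subsection{Structure}
Section~\ref{sec:constructions} contains the constructions and Section~\ref{sec:obstructions} the general obstructions. In Section~\ref{sec:Montesinos} we describe the groups of rational tangles and prove Theorems~\ref{thm:strong} and~\ref{thm:colour}. In Section~\ref{sec:pro2} we pass to free pro-2 groups and prove Theorems~\ref{thm:slice} and~\ref{thm:weak}.

\section{Constructing double slicings}\label{sec:constructions}
We regard a tangle as lying in $D^2\times I$, with two endpoints in each of the left and right end discs. The reflection of the rational tangle of slope $s$ in an end disc is the rational tangle of slope $-s$.

If $p$ is odd, both arcs of the tangle run from left to right. If $p$ is even, each arc returns to the side where it started. Hence $L$ has one or two components if no $p_i$ is even. Otherwise the number of components is the number of even $p_i$.

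\subsection{Folding}
Issa's folding lemma \cite[Lemma~2.1]{MM} says that if a link is a cross-section of a surface in $S^4$, then replacing a tangle $T$ in its diagram by $T$, its reflection and $T$ again gives a cross-section of an isotopic surface. The link $\M(0;\frac pq,-\frac pq)$ is the 2-component unlink. Folding it repeatedly gives the following, as observed in \cite[Lemma~4.2]{MM} for odd $p$ (see \cite{CO} for an example with $p$ even).

\begin{lem}\label{lem:fold}
For every $p\geq2$, the link \eqref{eq:folded} is a cross-section of an unlink of two spheres, both of which meet the equator. \qed
\end{lem}

\subsection{Cancelling pairs}
If $L$ is cancelling, we can adjust the slopes by integers so that each deleted pair has the form $(s,-s)$. The next proposition uses a well-known band move; compare \cite{Lec,Ace}.

\begin{prop}\label{prop:ribbon}
A cancelling 2-component Montesinos link is ribbon.
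\end{prop}
\begin{proof}
Read from left to right, a rational tangle can be drawn as a cup, followed by a 4-strand braid, followed by a cap. Follow it by its reflection, and perform the band move that replaces the cap and cup in the middle by two parallel strands. The braids cancel, leaving the trivial tangle and a split unknot. Thus $n/2$ band moves turn $L$ into the unlink with $n/2+2$ components. So $L$ bounds a ribbon surface of Euler characteristic 2 with no closed components, which must consist of two discs.
\end{proof}

\begin{prop}\label{prop:weak}
A cancelling Montesinos link with every $p_i$ odd is weakly doubly slice.
\end{prop}
\begin{proof}
Call a disc in $B^4$ {\em invertible} if it is one half of an unknotted sphere in $S^4$. This depends only on the diffeomorphism type of the pair, and is preserved by boundary connected sums. For any knotted arc $k\subseteq B^3$, the disc $(B^3,k)\times[0,1]$ is invertible. Indeed, it is half of the 1-twist spin, which is unknotted by Zeeman's theorem \cite{Zee}.

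For a list $W$ of slopes with odd denominators, let $T(W)$ be the sum of the corresponding tangles and let $N(W)$ be the Montesinos link. Let $J(W)$ be the knot obtained from $T(W)$ by joining its two left endpoints and its two right endpoints.

Consider $(D^2\times I,T(s))\times[0,1]$. The product of the left disc with $[0,1]$ is a trivial tangle in its boundary, and the rest of the boundary is $T(s,-s)$. So it is a concordance of tangles $C_s$, relative to the boundary, from the trivial tangle to $T(s,-s)$. Closing it up gives a concordance $J(C_s)$ from the unknot to $J(s,-s)$. Capping off the unknot with the trivial disc gives $\Delta_s=(B^3,k)\times[0,1]$, where $k$ is $T(s)$ with its left endpoints joined. Thus $\Delta_s$ is invertible.

Now let $W$ be built from the empty list by inserting adjacent pairs $(s,-s)$. Stacking the corresponding copies of $C_s$ gives a concordance $C_W$ from the trivial tangle to $T(W)$, and hence a disc $\Delta_W$ bounded by $J(W)$. We show by induction that $\Delta_W$ is invertible.

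Suppose that the last insertion takes $W'=(W_1,W_2)$ to $W=(W_1,s,-s,W_2)$. The resulting concordance from $J(W')$ to $J(W)$ is $J(C_s)$ with the product concordances of $J(W_1)$ and $J(W_2)$ summed in along the left and right closing arcs. Slide one of these summands around the annulus until it is next to the other. The concordance becomes the sum of $J(C_s)$ with the product concordance of $J(W_1)\#J(W_2)=J(W')$. Hence $\Delta_W\cong\Delta_{W'}\natural\Delta_s$ is invertible.

Finally, $N(W)$ and $J(W)$ differ by a band move outside the ball containing $T(W)$. The trivial disc at the start of $\Delta_W$ consists of two discs capping the unlink $N(\emptyset)$, followed by this band. The band is disjoint from the region where $C_W$ takes place, so we may postpone it until after $C_W$. Then $N(W)$ is a level of $\Delta_W$, and hence a cross-section of an unknotted sphere.
\end{proof}

\section{Obstructing double slicing}\label{sec:obstructions}
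Write $\pi=\pi_1(S^3\setminus L)$. The following facts are standard.

\begin{lem}\label{lem:maps}
\leavevmode
\begin{enumerate}[(i)]
\item Suppose that $L$ has $r$ colours and is topologically doubly slice, or that $L$ is a boundary link with each of its $r$ components given its own colour. Then there is a homomorphism from $\pi$ to the free group on $x_1,\dots,x_r$ that takes each oriented meridian of colour $k$ to a conjugate of $x_k$.
\item If all Milnor invariants of $L$ vanish, then the pro-2 completion of $\pi$ is a free pro-2 group, with a basis consisting of one meridian of each component.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), include $S^3\setminus L$ into the complement of the unlink of spheres, or apply the Pontryagin--Thom construction to disjoint Seifert surfaces. For (ii), Milnor's theorem \cite{Mil} says that the map to $\pi$ from the free group on these meridians is an isomorphism on all lower central series quotients. Finite 2-groups are nilpotent, so it is an isomorphism on pro-2 completions.
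\end{proof}

Given an element $w$ of a group, define
\[
\theta(a)=wa^{-1}.
\]
Thus $w=\theta(a)a$ and $\theta^2(a)=waw^{-1}$. In a free group with a fixed basis, a {\em letter} is a basis element or its inverse. We call $a$ a {\em factor} of $w$ if both $a$ and $\theta(a)$ are conjugates of letters. The factors of $w$ are permuted by $\theta$.

\begin{lem}\label{lem:two}
The factors of a non-trivial element $w$ of a free group form at most two $\theta$-orbits.
\end{lem}
\begin{proof}
We may assume that $w$ is cyclically reduced. Let $(y_m)_{m\in\Z}$ be the letters of the periodic word $\cdots www\cdots$, and define $Y_0=1$ and $Y_{m+1}=Y_my_m$. The $Y_m$ are the vertices of the axis of $w$ in the Cayley tree. Put $\nu_m=Y_my_mY_m^{-1}$.

We first put a factor $a$ in a normal form, in the manner of Wicks \cite{Wic}. Write $a=g\alpha g^{-1}$ and $\theta(a)=gk\beta k^{-1}g^{-1}$, where $\alpha$ and $\beta$ are letters. We can arrange that $k$ is reduced, does not begin with $\alpha^{\pm1}$ and does not end with $\beta^{\pm1}$. With $g'=g\alpha^{-1}$ we have
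\[
w=g'(\alpha k\beta k^{-1})g'^{-1},\qquad a=g'\alpha g'^{-1}.
\]
Since $w\neq1$, the word $\alpha k\beta k^{-1}$ is cyclically reduced. So $w$ has even length $2l$, we have $g'=Y_c$ for some $c$, and this word is $y_c\cdots y_{c+2l-1}$. It follows that $a=\nu_c$, that $\theta^j(a)=\nu_{c+jl}$ for all $j$, and that
\begin{equation}\label{eq:axis}
y_{c+j}=y_{c-j}^{-1}\quad\text{for }0<j<l .
\end{equation}
It suffices to show that at most two classes $c$ modulo $l$ satisfy \eqref{eq:axis}.

Let $\epsilon(m)=\pm1$ be the exponent of $y_m$. For $\zeta^{2l}=1$, put $A(\zeta)=\sum_{m=0}^{2l-1}\epsilon(m)\zeta^m$. If $c$ satisfies \eqref{eq:axis}, then
\[
\operatorname{Re}\big(\zeta^{-c}A(\zeta)\big)=\epsilon(c)+\zeta^l\epsilon(c+l).
\]
In particular $A(1)=\epsilon(c)+\epsilon(c+l)$. Take $\zeta=e^{\pi i/l}$ if $A(1)=0$, and $\zeta=e^{2\pi i/l}$ if $A(1)=\pm2$. In both cases the right-hand side is $2\epsilon(c)$. So $A(\zeta)$ lies on the tangent line to the circle $|z|=2$ at the point $2\epsilon(c)\zeta^c$.

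Different classes $c$ modulo $l$ give different points of the circle. (In the second case, note that $2\epsilon(c)=A(1)$ does not depend on $c$.) A point of the plane lies on at most two tangent lines to a circle.
\end{proof}

\section{Double slicing for Montesinos links}\label{sec:Montesinos}
\subsection{The group of a rational tangle}
Fix a slope $q/p$ with $p\geq 2$, and let $0<q^*<p$ satisfy $qq^*\equiv1\bmod p$. Let $H(q/p)$ be the free group on $u$ and $v$. For $m\in\Z$ put
\[
\varepsilon_m=(-1)^{\lfloor(\frac12-mq^*)/p\rfloor},\qquad
h_m=\begin{cases}u^{\varepsilon_m}&\text{if $m$ is even,}\\ v^{\varepsilon_m}&\text{if $m$ is odd.}\end{cases}
\]
These are the letters of the familiar two-bridge relator. Define
\[
P_0=1,\qquad P_{m+1}=P_mh_m,\qquad w=P_{2p},\qquad \mu_m=P_mh_mP_m^{-1}=P_{m+1}P_m^{-1}.
\]
All of this depends only on $q/p$ modulo 1. We have $h_{m+2p}=h_m$, $P_{m+2p}=wP_m$ and $\mu_{m+2p}=w\mu_mw^{-1}$. The pair $(\mu_m,\mu_{m+1})$ is the conjugate of $(h_m,h_{m+1})$ by $P_{m+1}$.

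Call an integer $e$ an {\em end} if $e\equiv0$ or $e\equiv q \bmod p$. Modulo $2p$ there are four ends, two of each parity.

\begin{lem}\label{lem:words}
Let $e$ be an end.
\begin{enumerate}[(i)]
\item We have $h_{e+j}=h_{e-j}^{-1}$ for $0<j<p$, and $\mu_{e+p}=\theta(\mu_e)$.
\item If $e'$ is an end of the same parity and $e'\not\equiv e\bmod 2p$, then $h_{e'+1}=h_{e+1}^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $eq^*=kp+b$ with $b\in\{0,1\}$. For $j\not\equiv0\bmod p$ we have
\[
\varepsilon_{e+j}=(-1)^{k+\lfloor -jq^*/p\rfloor}.
\]
Since $\lfloor x\rfloor+\lfloor-x\rfloor=-1$ for $x\notin\Z$, this gives the first claim in (i). Applied at the end $e+p$, that claim gives $h_e\cdots h_{e+2p-1}=h_eUh_{e+p}U^{-1}$, where $U=h_{e+1}\cdots h_{e+p-1}$. Conjugating by $P_e$ gives $w=\mu_{e+p}\mu_e$.

For (ii), write $e'q^*=k'p+b'$ in the same way. We need $k'\not\equiv k\bmod2$. If $p$ is even, then $e'\equiv e+p\bmod 2p$ and $q^*$ is odd, so this holds. If $p$ is odd, then $b'\neq b$ while $e'q^*\equiv eq^*\bmod 2$, so again it holds.
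\end{proof}

\begin{lem}\label{lem:group}
Let $L$ be a Montesinos link. There are elements $w,a_0,\dots,a_n$ of $\pi$, with $a_n=a_0$, and homomorphisms $\rho_i\colon H(s_i)\to\pi$ whose images generate $\pi$, such that
\[
\rho_i(w)=w,\qquad\rho_i(\mu_0)=a_{i-1},\qquad\rho_i(\mu_{q_i})=a_i .
\]
The elements $\rho_i(u)$ and $\rho_i(v)$ are meridians of the two arcs of the $i$th tangle. The elements $a_i$ and $\theta(a_i)$ are meridians of the top and bottom strands leaving that tangle on the right.
\end{lem}
\begin{proof}
The link lies in a solid torus $D^2\times S^1$, which is cut by meridian discs $E_i$ into balls $B_i$ containing the tangles. A circle $\{*\}\times S^1$ along the top of the boundary bounds a disc in the complementary solid torus, so we may use it as a base point. All the $\partial E_i$ represent the same element $w$. Let $a_i$ be the loop in $E_i$ which runs straight from the base point to the top puncture and encircles it in the direction of $w$. The groups of the tangles generate $\pi$ by van Kampen's theorem.

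Drop the index on $p$ and $q$, and collapse the annulus $\partial D^2\times I$ in $\partial B_i$ to a circle. The punctured sphere $\partial B_i\setminus L$ is the quotient of $\R^2\setminus\Z^2$ by the half turns about lattice points. The strips $|x|<\frac12$ and $|x-1|<\frac12$ cover $E_{i-1}$ and $E_i$. The top punctures are $(0,0)$ and $(1,0)$, and the base point is $(\frac12,0)$.

The two arcs of the tangle are parallel, through disjoint discs, to two arcs in $\partial B_i$. These are covered by the lines $\ell_m=\{py+qx=m\}$, with $m$ even for one arc and odd for the other. (The opposite sign convention replaces $L$ by its mirror image, which affects none of our results.) The group of the tangle is free on the two meridians dual to the discs, and a loop in $\partial B_i$ is read off from its crossings with the $\ell_m$.

The sign of an upward crossing of $\ell_m$ changes at each lattice point of $\ell_m$, that is, at $x\equiv mq^*\bmod p$. It is also invariant under translation by $2\Z^2$. So, with the meridians suitably oriented, the line $x=\frac12$ reads $h_m$ as it crosses $\ell_m$ upwards.

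Move the base point along this line to just below $\ell_0$. This identifies the group of the tangle with $H(q/p)$, with the two meanings of $w$ agreeing. If $m$ is an end, then $\mu_m$ is the loop that follows $x=\frac12$ to $\ell_m$, follows $\ell_m$ to its lattice point with $x\in\{0,1\}$, and encircles that point. Since $(0,0)\in\ell_0$ and $(1,0)\in\ell_q$, we get $\mu_0=a_{i-1}$ and $\mu_q=a_i$.
\end{proof}

\subsection{Heights}
Let $\Z_2$ denote the 2-adic integers, and let $\D$ be the pro-2 group of maps $t\mapsto\pm t+b$ of $\Z_2$. Let $\delta$ be a homomorphism to $\D$. We write $\delta(a)(t)=b(a)-t$ when $\delta(a)$ is a reflection, and $\delta(g)(t)=t+\phi(g)$ when $\delta(g)$ is a translation.

Suppose that $\delta\colon H(q/p)\to\D$ sends $u$ and $v$ to reflections. Then $\mu_{m+1}\mu_m=P_{m+2}P_m^{-1}$ maps to $\delta(uv)$ and $w$ maps to $\delta(uv)^p$. Therefore
\begin{equation}\label{eq:step}
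p\big(b(\mu_{m+1})-b(\mu_m)\big)=\phi(w).
\end{equation}
When $\phi(w)\neq0$, define the {\em height} $\hgt a=b(a)/\phi(w)$ and the {\em degree} $\deg g=\phi(g)/\phi(w)$, both in $\Q_2$. They satisfy
\begin{equation}\label{eq:heights}
\begin{gathered}
\hgt\mu_m=\hgt\mu_0+m/p,\qquad \hgt\theta(a)=\hgt a+1,\\
\deg(a'a)=\hgt a'-\hgt a,\qquad\hgt(ga^{\pm1}g^{-1})=\hgt a+2\deg g.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:euler}
Suppose that $\delta\colon\pi\to\D$ sends the meridians of $L$ to reflections, not all equal. Then $\phi(w)\neq0$ and $\sum s_i=0$.
\end{lem}
\begin{proof}
If $\phi(w)=0$, then \eqref{eq:step} shows that all the $\rho_i(\mu_m)$ have the same image. They generate $\pi$, so this is a contradiction. Hence heights are defined, and $\sum s_i=\hgt a_n-\hgt a_0=0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:strong} and~\ref{thm:colour}}
\begin{prop}\label{prop:free}
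Suppose that a Montesinos link with $r\geq2$ colours admits a homomorphism $\psi$ to a free group as in Lemma~\ref{lem:maps}(i). Then it satisfies the conditions of Theorem~\ref{thm:colour}.
\end{prop}
\begin{proof}
Map the free group to $\D$ by sending $x_1$ to $t\mapsto-t$ and the other generators to $t\mapsto1-t$. Then $b$ is even on meridians of the first colour and odd on the others. By Lemma~\ref{lem:euler}, we have $\psi(w)\neq1$ and $\sum s_i=0$.

Each $\psi(a_i)$ is a factor of $\psi(w)$. Since $\hgt a_i-\hgt a_{i-1}=s_i\notin\Z$, consecutive factors lie in different $\theta$-orbits. By Lemma~\ref{lem:two}, they must alternate between two orbits. So $n$ is even, and $\psi(a_{i+1})=\theta^j\psi(a_{i-1})$ for some $j\in\Z$. Comparing heights gives $s_i+s_{i+1}=j$. Thus the parameters take the form \eqref{eq:folded}.

Apply the same argument to the diagram \eqref{eq:folded} itself. Now $j=0$, so $\psi(a_{i+1})=\psi(a_{i-1})$ and $\psi(\theta(a_{i+1}))=\psi(\theta(a_{i-1}))$. So the colours and orientations have period two. Every colour therefore appears on one of the two arcs of the first tangle, and $r=2$.
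\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
The conditions are necessary by Lemma~\ref{lem:maps} and Proposition~\ref{prop:free}. Conversely, colours and orientations as in the theorem are pulled back from the 2-component link $\M(0;\frac pq,-\frac pq)$. So there is only one such colouring and quasi-orientation, up to exchanging the colours. By Lemma~\ref{lem:fold}, the link is doubly slice for some colouring with two colours and some quasi-orientation. By necessity, it is this one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Clearly (i) implies (ii). It also implies (iii), by intersecting the equator with disjoint balls bounded by the spheres. If (ii) or (iii) holds, then Lemma~\ref{lem:maps} and Proposition~\ref{prop:free} show that $L$ has two components and takes the form \eqref{eq:folded}. When $p$ is even the number of components is $n$, so (iv) follows. Finally, the links in (iv) have two components, so they satisfy (i) by Lemma~\ref{lem:fold}.
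\end{proof}

\section{Montesinos links and free pro-2 groups}\label{sec:pro2}
In this section we show that a Montesinos link with at least two components and vanishing Milnor invariants is cancelling. Lemma~\ref{lem:two} does not extend to free pro-2 groups. Instead we will show that two of the tangles have conjugate images, and then apply Lemma~\ref{lem:two} inside one of these images.

\subsection{Free pro-2 groups}
We use the following standard facts \cite{RZ}.
\begin{itemize}
\item Closed subgroups of a free pro-2 group are free pro-2 groups.
\item A subgroup of finite index $k$ in a free pro-2 group of rank $d$ has rank $1+k(d-1)$.
\item A set generates topologically if it generates modulo the Frattini subgroup.
\item Two non-commuting elements form a basis of the closed subgroup they generate. In particular, they generate a discrete free group.
\item The centralizer of a non-trivial element is isomorphic to $\Z_2$.
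\end{itemize}
It follows that no non-trivial element is conjugate to its inverse. We also use the fact that two elements of a discrete free group are conjugate if they are conjugate in its pro-2 completion \cite[Proposition~I.4.8]{LS}.

\begin{lem}\label{lem:pro2}
Let $\Phi$ be a free pro-2 group.
\begin{enumerate}[(i)]
\item A closed subgroup $G\leq\Phi$ of rank two is its own normalizer.
\item A non-trivial commutator in $\Phi$ is not a square.
\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ normalize $G$, and let $S$ be the closed subgroup generated by $G$ and $g$. It has rank $d\geq2$ and $S/G$ is procyclic. If $S/G$ is infinite, then $S$ has subgroups of arbitrarily large finite index and rank at most three, contradicting the rank formula. Otherwise $2=1+[S:G](d-1)$, so $S=G$.

For (ii), suppose that $[a,k]=y^2\neq1$, and let $S$ be the closed subgroup generated by $a$, $k$ and $y$. Its abelianization is torsion-free, so $y$ lies in the closed commutator subgroup $S_2$. Hence $a,k$ is a basis of $S$. Then $[a,k]$ generates the lower central quotient $S_2/S_3\cong\Z_2$, so it is not divisible by 2 there.
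\end{proof}

\subsection{Cycles of tangles}
Let $\Phi$ be a free pro-2 group and let $\delta\colon\Phi\to\D$ be a continuous homomorphism. Let $w\in\Phi$ map to a non-trivial translation.

A {\em tangle in $\Phi$} of slope $q/p$ is a homomorphism $\rho\colon H(q/p)\to\Phi$ such that $\rho(w)=w$ and such that $\delta\rho(u)$ and $\delta\rho(v)$ are reflections. It {\em starts} at $\rho(\mu_0)$ and {\em finishes} at $\rho(\mu_q)$. By \eqref{eq:step} the two reflections are distinct, so $\rho(u)$ and $\rho(v)$ do not commute.

Write $a\sim a'$ if $a'=w^\tau\theta^j(a)w^{-\tau}$ for some $\tau\in\Z_2$ and $j\in\Z$. This is an equivalence relation. A {\em cycle} is a non-empty cyclic sequence of tangles in which the finish of each is equivalent to the start of the next. Two tangles $\rho$ and $\rho'$ are {\em similar} if some element of $\Phi$ conjugates the set $\{\rho(u)^{\pm1},\rho(v)^{\pm1}\}$ to $\{\rho'(u)^{\pm1},\rho'(v)^{\pm1}\}$.

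\begin{prop}\label{prop:key}
Let $\rho_1,\dots,\rho_n$ be a cycle with slopes $q_i/p_i$, where at most two of the $p_i$ are even. Then $\rho_i$ and $\rho_j$ are similar for some $i\neq j$.
\end{prop}

The following picture motivates the proof but is not used in it. In the infinite cyclic cover of the double branched cover, the lifts of the link lie at different heights. The closest lifts cross each other in the tangles with largest $p_i$. We compute a linking number between them with values in a group ring, in the spirit of \cite{KY}, as the leading term of a Novikov series. It must vanish, so the crossings cancel in pairs.

\begin{proof}
Adding an integer to a slope moves the finish of the tangle within its $\theta$-orbit. Conjugating a tangle by $w^\tau$ gives a similar tangle. So we may assume that $\rho_i$ finishes at the start of $\rho_{i+1}$ for $i<n$, and that the start of $\rho_1$ is the conjugate of the finish of $\rho_n$ by some $c=w^\tau$.

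The slopes define a Montesinos link with at most two components. We call the elements $\rho_i(\mu_m)$ {\em meridians}. The parity of $m$ assigns each meridian to an arc of the $i$th tangle, and so to a component. Where two arcs meet, the meridians indexed by the corresponding ends are conjugate by an element of $\langle w,c\rangle$, by Lemma~\ref{lem:words}(i).

Let $\Gamma$ be the abstract group generated by $c$ and the meridians. It is finitely generated and non-abelian. Replace $\Phi$ by the closure of $\Gamma$. Let $\Gamma_0$ and $\Phi_0$ be the subgroups of index two that map to translations.

After subtracting a constant from all heights, \eqref{eq:heights} shows that the heights of the meridians are rational, as is $\deg c$. So there is an integer $N\geq1$ with $N\deg(\Gamma_0)\subseteq\Z$. By continuity, $N\deg(\Phi_0)\subseteq\Z_2$. Put $p=\max p_i$.

\medskip\noindent{\em Step 1: a space of cocycles.}
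Let $Q$ be a finite continuous quotient of $\Phi$. Put $K=\F_2(z)$ and $V=K[Q]$, and let $\Gamma_0$ act on $V$ by
\[
g\xi=z^{N\deg g}\,\bar g\,\xi,
\]
where $\bar g$ is the image of $g$ in $Q$. Let $\ZZ$ be the $K$-vector space of maps $f\colon\Gamma_0\to V$ satisfying $f(gg')=f(g)+gf(g')$ and $f(w)=0$. We claim that
\begin{equation}\label{eq:dim}
\dim_K\ZZ\geq2|Q|.
\end{equation}

Put $R=\F_2[[z-1]]$. The same formula defines a continuous action of $\Phi_0$ on $R[Q]$, and the semidirect product is a pro-2 group. So a continuous cocycle $\Phi_0\to R[Q]$ can be prescribed arbitrarily on a basis of $\Phi_0$, which has at least three elements. Since $\Gamma_0$ is dense in $\Phi_0$, the cocycles on $\Gamma_0$ have dimension at least $3|Q|$ over the fraction field of $R$.

As $\Gamma_0$ is finitely generated, these cocycles are the solutions of a linear system in finitely many unknowns with coefficients in $K$. So the same bound holds over $K$. Requiring $f(w)=0$ imposes at most $|Q|$ conditions, which proves \eqref{eq:dim}.

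Now fix $0<\lambda<1$ and give $K$ the $z$-adic absolute value with $|z|=\lambda^{2/N}$. Give $V$ the maximum norm, so that $|g\xi|=\lambda^{2\deg g}|\xi|$. In characteristic two, every $f\in\ZZ$ satisfies
\begin{equation}\label{eq:conj}
f(gxg^{-1})=gf(x)+(1+gxg^{-1})f(g),\qquad f(x^{-1})=x^{-1}f(x).
\end{equation}
If $\deg x\neq0$, then $1+x$ is injective on $V$. So if also $f(x)=0$, then $f$ vanishes on the centralizer of $x$ in $\Gamma_0$. In particular, $f$ vanishes on $\langle w,c\rangle$.

For $f\in\ZZ$ and a meridian $a$, put $\eta(a)=f(a^2)$ and
\[
\|f\|=\max_a\lambda^{-\hgt a}|\eta(a)|.
\]
The maximum exists because $\eta(waw^{-1})=w\eta(a)$ and $\hgt(waw^{-1})=\hgt a+2$. We write $\xi=O(h)$ to mean $|\xi|\leq\lambda^h\|f\|$. Thus $\eta(a)=O(\hgt a)$, and $g$ takes $O(h)$ to $O(h+2\deg g)$.

\medskip\noindent{\em Step 2: moving along an arc.}
We work in the $i$th tangle and suppress $\rho_i$. Fix an even integer $t$ and put $g_m=P_{m+t}P_m^{-1}\in\Gamma_0$. Both $g_m$ and $g_{m+1}$ conjugate $\mu_m$ to $\mu_{m+t}^{\pm1}$. We have
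\[
g_m=\begin{cases}g_{m+1}&\text{if }h_{m+t}=h_m,\\ g_{m+1}\mu_m^2&\text{if }h_{m+t}=h_m^{-1}.\end{cases}
\]
Also $f(g_{m+2p_i})=f(wg_mw^{-1})=wf(g_m)$, so $f(g_m)\to0$ as $m\to\infty$. Therefore
\begin{equation}\label{eq:series}
f(g_m)=\sum_{k\geq m,\ h_{k+t}\neq h_k}g_{k+1}\eta(\mu_k),
\end{equation}
and the $k$th term is $O(\hgt\mu_{k+t})$.

In particular $f(g_{m+1})=O(\hgt\mu_{m+t}+1/p)$. Applying \eqref{eq:conj} with $g=g_{m+1}$ and $x=\mu_m^2$ gives
\[
\eta(\mu_{m+t})=\kappa\,\eta(\mu_m)+O(\hgt\mu_{m+t}+1/p),
\]
where $\kappa$ is $g_{m+1}$ or $\mu_{m+t}^2g_{m+1}$. In passing from one arc to the next, $\eta$ is simply multiplied by an element of $\langle w,c\rangle$. So for any two meridians $a,a'$ of one component there is $\kappa(a,a')\in\Gamma_0$, independent of $Q$ and $f$, which conjugates $a'$ to $a^{\pm1}$ and satisfies
\begin{equation}\label{eq:transport}
\eta(a)=\kappa(a,a')\,\eta(a')+O(\hgt a+1/p).
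\end{equation}

\medskip\noindent{\em Step 3: prescribing values.}
Choose one meridian on each component, and suppose that $\eta$ vanishes on these. By \eqref{eq:transport} we get $\|f\|\leq\lambda^{1/p}\|f\|$, so $\eta=0$ on all meridians. Then \eqref{eq:series} with $t=2$ gives $f(\mu_{m+1}\mu_m)=0$ in every tangle. Since consecutive tangles share a meridian, $f$ vanishes on every word of even length in the meridians and their inverses.

For a meridian $a$, the element $awa^{-1}$ is such a word and has degree $-1$. It commutes with $aca^{-1}$, so $f(aca^{-1})=0$. These elements, together with $c$ and the words of even length, generate $\Gamma_0$. Hence $f=0$.

Thus evaluating $\eta$ on the chosen meridians embeds $\ZZ$ in $V$ or $V^2$. By \eqref{eq:dim}, there are exactly two components, and the two values can be prescribed arbitrarily.

\medskip\noindent{\em Step 4: going around a component.}
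Take a tangle with $p_i=p$, and let $C$ and $C'$ be the components containing its two arcs. We allow $C=C'$. Travel once around $C$, numbering its arcs $1,\dots,\ell$.

Suppose that the $k$th arc is entered at the end $e$ and left at the end $e'$. In the notation of Step~2 with $t=e'-e$, put
\[
\alpha_k=\mu_e,\quad\alpha_k'=\mu_{e+1},\quad\beta_k=\mu_{e'},\quad\beta_k'=\mu_{e'+1},\quad\gamma_k=g_{e+1},\quad\gamma_k'=g_{e+2}.
\]
Then $\gamma_k$ conjugates $\alpha_k$ to $\beta_k^{\pm1}$, and $\gamma_k'$ conjugates $\alpha_k'$ to $(\beta_k')^{\pm1}$. The meridian $\alpha_k'$ belongs to the other arc of the same tangle. By Lemma~\ref{lem:words}(ii), the first possible term of the series \eqref{eq:series} for $f(\gamma_k)$ is present. So
\begin{equation}\label{eq:first}
f(\gamma_k)=\gamma_k'\eta(\alpha_k')+O(\hgt\beta_k+2/p).
\end{equation}
If the arc lies in the $i$th tangle, the first term on the right is $O(\hgt\beta_k+1/p_i)$.

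Choose $\omega_k\in\langle w,c\rangle$ conjugating $\beta_k$ to $\alpha_{k+1}$, with indices taken modulo $\ell$. Put
\[
x=\alpha_1,\qquad\gamma=\omega_\ell\gamma_\ell\cdots\omega_1\gamma_1,\qquad\Omega_k=\omega_\ell\gamma_\ell\cdots\omega_{k+1}\gamma_{k+1}\omega_k .
\]
Then $\Omega_k$ conjugates $\beta_k$ to $x^{\pm1}$, and $f(\gamma)=\sum_k\Omega_kf(\gamma_k)$. The element $\gamma$ conjugates $x$ to $x^{\pm1}$. Hence it commutes with $x$ and has degree zero.

Let $y$ be a meridian of $C'$, with $y=x$ if $C'=C$. By Step~3, we can choose $f$ with $\eta(y)=1$ and with $\eta=0$ on one meridian of the component other than $C'$. If $C'\neq C$, we take this last meridian to be $x$. By \eqref{eq:transport}, we have $\|f\|=\lambda^{-\hgt y}$.

Let $S$ be the set of $k$ such that the $k$th arc lies in a tangle with $p_i=p$ whose other arc belongs to $C'$. This set is non-empty. For $k\in S$ put
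\[
\kappa_k=\Omega_k\gamma_k'\,\kappa(\alpha_k',y).
\]
These elements do not depend on $Q$. Up to inverting its entries,
\begin{equation}\label{eq:pair}
(x,\ \kappa_ky\kappa_k^{-1})\text{ is the conjugate of }(\beta_k,\beta_k')\text{ by }\Omega_k.
\end{equation}
Comparing heights gives $2\deg\kappa_k=\hgt x+1/p-\hgt y$. So the $\kappa_k$ all have the same degree, and $|\kappa_k1|=\lambda^{\hgt x+1/p}\|f\|$.

By \eqref{eq:transport} and \eqref{eq:first}, there is $\epsilon>0$ such that
\begin{equation}\label{eq:leading}
f(\gamma)=\sum_{k\in S}\kappa_k1+O(\hgt x+1/p+\epsilon).
\end{equation}
Indeed, if $k\notin S$, then either the arc lies in a tangle with $p_i<p$, or $\alpha_k'$ is not on $C'$ and so $\eta(\alpha_k')=O(\hgt\alpha_k'+1/p)$.

\medskip\noindent{\em Step 5: cancellation.}
Since $\gamma$ commutes with $x^2$, equation \eqref{eq:conj} gives
\[
(1+x^2)f(\gamma)=(1+\gamma)\eta(x).
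\]
We claim that the right-hand side is zero. This is clear if $C'\neq C$. If $C'=C$, it equals $1+\bar\gamma\in\F_2[Q]$, while the left-hand side has norm at most $\lambda^{1/p}<1$ by \eqref{eq:leading}. So it is zero in this case too.

Taking leading terms in \eqref{eq:leading}, we obtain $(1+\bar x^2)\sum_{k\in S}\bar\kappa_k=0$ in $\F_2[Q]$. Since $Q$ was arbitrary,
\[
(1+x^2)\sum_{k\in S}\kappa_k=0\quad\text{in }\F_2[\Gamma].
\]
The element $x$ has infinite order, so $1+x^2$ is not a zero divisor and the sum vanishes. Hence $\kappa_k=\kappa_{k'}$ for two distinct $k,k'\in S$. By \eqref{eq:pair}, the pairs $(\beta_k,\beta_k')$ and $(\beta_{k'},\beta_{k'}')$ are conjugate up to inverting entries. Thus the tangles containing these two arcs are similar.

It remains to check that they are different tangles. If not, then some $g$ conjugates $\rho_i(u)$ to $\rho_i(v)^{\pm1}$ and $\rho_i(v)$ to $\rho_i(u)^{\pm1}$. Then $g^4$ centralizes two non-commuting elements, so $g=1$. This gives $\rho_i(u)=\rho_i(v)^{\pm1}$, a contradiction.
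\end{proof}

\subsection{Obstructing sliceness}
For the duration of this subsection, $L$ is a Montesinos link with $d\geq2$ components and vanishing Milnor invariants. By Lemma~\ref{lem:maps}, the pro-2 completion $\Phi$ of $\pi$ is free on meridians $x_1,\dots,x_d$. We use the notation of Lemma~\ref{lem:group} for the images in $\Phi$.

For $b\in\Z_2^d$, define $\delta_b\colon\Phi\to\D$ by sending $x_k$ to $t\mapsto b_k-t$. Then $\phi(w)$ is a linear function of $b$. By Lemma~\ref{lem:euler} it is non-zero on every non-constant vector. This forces $d=2$, so either none or two of the $p_i$ are even. Fix $\delta=\delta_{(0,1)}$. Lemma~\ref{lem:euler} gives $\sum s_i=0$, and $\rho_1,\dots,\rho_n$ is a cycle of tangles in $\Phi$.

\begin{lem}\label{lem:similar}
If $\rho_i$ and $\rho_j$ are similar, then one of the following holds:
\begin{enumerate}[(a)]
\item $a_{i-1}\sim a_{j-1}$ and $a_i\sim a_j$; or
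\item $a_{i-1}\sim a_j$, $a_i\sim a_{j-1}$ and $s_i+s_j\in\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
First, $w$ is not a square in $\Phi$. If all the $p_k$ are odd, then $w\equiv x_1x_2$ modulo the Frattini subgroup. If some $p_k$ is even, then in that tangle $h_{p_k}=h_0^{-1}$, so $w$ is a commutator by Lemma~\ref{lem:words}(i), and Lemma~\ref{lem:pro2}(ii) applies. It follows that the centralizer of $w$ is $\{w^\tau\mid\tau\in\Z_2\}$.

Let $H_k$ be the image of $\rho_k$ and let $\widehat H_k$ be its closure. These are the free group and the free pro-2 group on $\rho_k(u)$ and $\rho_k(v)$. We claim that $\widehat H_k$ depends only on which components meet the $k$th tangle.

If both components do, then $\widehat H_k=\Phi$. Otherwise $p_k$ is odd. Then $\mu_0$ and $\mu_{p_k}$ generate $\widehat H_k$ modulo its Frattini subgroup, as do $\mu_{q_k}$ and $\mu_{q_k+p_k}$. So $\widehat H_k$ is topologically generated by $w$ and $a_{k-1}$, and also by $w$ and $a_k$. The tangles lying entirely in a given component are cyclically consecutive, so they all have the same $\widehat H_k$. This proves the claim.

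Let $g$ be an element making $\rho_i$ and $\rho_j$ similar. Abelianizing $\Phi$ shows that the two tangles meet the same components, so $\widehat H_i=\widehat H_j$. By Lemma~\ref{lem:pro2}(i), we have $g\in\widehat H_j$.

The elements $gwg^{-1}$ and $w$ of $H_j$ are conjugate in $\widehat H_j$, and hence in $H_j$. After multiplying $g$ by an element of $H_j$, we may therefore assume that $g=w^\tau$. Conjugation by $g$ is still an isomorphism $H_i\to H_j$ taking conjugates of letters to conjugates of letters, and now it fixes $w$.

Thus $ga_{i-1}g^{-1}$ and $ga_ig^{-1}$ are factors of $w$ in $H_j$. Their heights differ by $s_i\notin\Z$, so they lie in different $\theta$-orbits. The same is true of $a_{j-1}$ and $a_j$. By Lemma~\ref{lem:two}, the two pairs of orbits coincide. If they do so in the same order we get (a). Otherwise, comparing heights gives $s_i\equiv-s_j\bmod1$, and we get (b).
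\end{proof}

\begin{prop}\label{prop:cancel}
The link $L$ has two components and is cancelling.
\end{prop}
\begin{proof}
We already know that $d=2$ and $\sum s_i=0$. We show by induction on length that if a subsequence of $\rho_1,\dots,\rho_n$ is a cycle, then its list of slopes can be emptied by deleting adjacent pairs with integer sum.

Suppose that two tangles of the cycle have equivalent starts. Then the cycle contains a proper consecutive block which is a cycle, and whose removal leaves a cycle. By induction we can delete first the block and then the remainder.

Otherwise the starts are pairwise inequivalent. By Proposition~\ref{prop:key}, two different tangles of the cycle are similar. Case (a) of Lemma~\ref{lem:similar} is impossible, so case (b) holds. Then each of the two tangles immediately follows the other in the cycle. So the cycle has length two, and its slopes have integer sum.
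\end{proof}

\subsection{Proofs of Theorems~\ref{thm:slice} and~\ref{thm:weak}}
\begin{proof}[Proof of Theorem~\ref{thm:slice}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Milnor invariants vanish for topologically slice links \cite{Sta,Cas}, which gives (iii)$\Rightarrow$(iv). Proposition~\ref{prop:cancel} gives (iv)$\Rightarrow$(v), and Proposition~\ref{prop:ribbon} gives (v)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Two circles cut a sphere into two discs and an annulus, and the discs lie on the same side of the equator. So a topologically weakly doubly slice 2-component link is topologically slice, and Theorem~\ref{thm:slice} applies. The second statement is Proposition~\ref{prop:weak}.
\end{proof}

\section{Further questions}\label{sec:questions}
Our results do not address Montesinos knots, or weak double slicings of links with three or more components. For two components, one problem remains.

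A cancelling 2-component link with at most four tangles takes the form \eqref{eq:MM} after a cyclic permutation. So it is weakly doubly slice with both quasi-orientations, by \cite[Proposition~4.1]{MM}. Together with Theorem~\ref{thm:slice}, this extends \cite[Theorem~1.3]{MM} from pretzel links with four strands to Montesinos links with four tangles, and to the topological category.

With more tangles, Proposition~\ref{prop:weak} requires every $p_i$ to be odd. It also gives only the quasi-orientation in which the two strands between consecutive tangles run in opposite directions.

\begin{question}
Is every cancelling 2-component Montesinos link weakly doubly slice with both quasi-orientations? In particular, is $\M(0;2,-2,3,-3,5,-5)$ weakly doubly slice?
\end{question}

\end{document}
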